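\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}

\title[Counting torsors on curves]{Counting torsors and the \'etale fundamental group of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
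Lieblich and Olsson showed by algebraic means how to pass from the prime-to-$p$ fundamental group of the projective line minus three points to that of any curve, and they determined the pro-nilpotent quotients unconditionally. We give a shorter proof. Instead of constructing free generators for the group of an affine curve, we count its homomorphisms to finite groups. The reduction to three points then comes down to counting the torsors on one hyperelliptic curve in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and $p$ is its characteristic exponent. Curves are smooth and connected. A curve has \emph{type} $(g,n)$ if it is the complement of $n$ points in a proper curve of genus $g$. We denote by $F_r$ the free profinite group of rank $r$, and by $S_g$ the profinite group with generators $a_1,b_1,\dots,a_g,b_g$ and the single relation $\prod_i[a_i,b_i]=1$. The superscripts $'$, $\sol$, $\nil$ and $\ell$ denote maximal prime-to-$p$, pro-solvable, pro-nilpotent and pro-$\ell$ quotients.

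The following question goes back to \cite[X.2.7]{SGA1}.

\begin{problem}\label{problem}
Show without transcendental methods that the prime-to-$p$ fundamental group of a curve of type $(g,n)$ is $S_g'$ if $n=0$, and $F_{2g+n-1}'$ if $n\geq1$.
\end{problem}

Lieblich and Olsson \cite{LO} settled the pro-nilpotent version of this problem and reduced its affine case to a statement about
$$T=\P^1\setminus\{0,1,\infty\}.$$
The purpose of this note is to simplify their proof.

\begin{pg}\label{class}
Let $\cC$ be a class of finite groups of order prime to $p$ which contains a non-trivial group and is closed under subgroups, quotients and extensions. A superscript $\cC$ denotes the maximal pro-$\cC$ quotient. The hypothesis on $T$ is the following (ramification elements are recalled in \S\ref{sec:ram}).
\begin{itemize}
\item[(H)] The group $\pi_1^{\cC}(T)$ is the free pro-$\cC$ group on a ramification element $x$ at $0$ and a ramification element $y$ at $1$.
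\end{itemize}
The next two statements are Theorems 1.3 and 1.4 of \cite{LO}. As there, what matters is that the proofs are algebraic.
\end{pg}

\begin{thm}\label{proper}
Let $C$ be a proper curve of genus $g$.
\begin{enumerate}
\item[(i)] We have $\pi_1'(C)^{\nil}\simeq(S_g')^{\nil}$.
\item[(ii)] If \textup{(H)} holds, then $\pi_1^{\cC}(C)$ is the quotient of $F_{2g}^{\cC}$ by the closed normal subgroup generated by one element of the closed commutator subgroup. This element is non-trivial, except for $g=0$, when $F_{2g}$ is itself trivial.
\end{enumerate}
\end{thm}

\begin{thm}\label{affine}
Let $U$ be a curve of type $(g,n)$ with $n\geq1$, and put $r=2g+n-1$.
\begin{enumerate}
\item[(i)] If \textup{(H)} holds, then $\pi_1^{\cC}(U)\simeq F_r^{\cC}$.
\item[(ii)] The group $\pi_1'(U)^{\sol}$ is topologically finitely generated. Indeed, it is isomorphic to $(F_r')^{\sol}$.
\item[(iii)] We have $\pi_1'(U)^{\nil}\simeq(F_r')^{\nil}$.
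\end{enumerate}
\end{thm}

The proof in \cite{LO} works with generators. Using the pro-$\cC$ Nielsen--Schreier theorem, it finds a basis for the group of a Kummer cover of $T$, identifies its members with ramification elements, and carries these along the moduli space of punctured lines. It then finds a second basis for a hyperelliptic cover and computes the effect of filling in punctures, according to the parity of $n$. The nilpotent statements are reduced to the case $k=\overline{\F}_p$ and quoted from work of Wingberg and of Neukirch, Schmidt and Wingberg. The solvable statement rests on the theorem of Borne and Emsalem \cite{BE}, to whom the isomorphism in Theorem \ref{affine}(ii) is due.

Here all of Theorem \ref{affine} is deduced from the single identity
\begin{equation}\label{count}
|\Hom(\pi_1(U),G)|=|G|^r .
\end{equation}
Under (H), a $G$-torsor on a suitable degree $d$ cover of $T$ is described by $2d$ arbitrary elements of $G$. Filling in a point above $0$ or $1$ imposes one equation, and \emph{different points involve disjoint sets of unknowns}. This gives \eqref{count} for one curve of each type, which is enough. No basis has to be computed, and no ramification element has to be followed in a family. For solvable $G$ the identity follows from an induction of a few lines, so \cite{BE} need not be quoted. Theorem \ref{proper} is obtained by filling in one last point, with no reduction to finite fields and no appeal to the classification of Demushkin groups.

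\begin{rem}\label{inputs}
Besides standard facts on the \'etale cohomology of curves (Paragraph \ref{coh}), we use Grothendieck's specialization theorem and the irreducibility of the moduli of curves (Paragraph \ref{moduli}). All of these also underlie \cite{LO}. One further input appears in a case that the argument of \cite{LO} does not reach as written. The proof of \cite[7.1]{LO} applies \cite[2.6]{LO} to a quotient of order $2$, and so requires $\Z/2\in\cC$. We cover the remaining classes with the Feit--Thompson theorem. It is not needed when $\cC$ contains $\Z/2$ or $\Z/3$ or consists of solvable groups. In particular it is not needed for the class of all groups of order prime to $p$ (Remark \ref{three}).
\end{rem}

\begin{rem}
Several ideas below are borrowed. The reduction to one curve of each type comes from \cite{LO}, and the cover in Lemma \ref{example} is a composite of the two kinds of cover used there. Lemma \ref{criterion} combines Hall's count of surjections \cite{Hall} with the usual proof that a finitely generated profinite group is determined by its finite quotients. The labels in Proposition \ref{key} are familiar from the theory of graph coverings and from wreath product proofs of subgroup theorems \cite{RS}. Proposition \ref{solvable} uses the same cohomological input as Serre \cite{Serre} and \cite{BE}; counting all homomorphisms, rather than constructing surjective ones, removes the case analysis of \cite{BE}. The successive approximation in Proposition \ref{relator} is the easiest case of the method of Demushkin, Serre and Labute (see \cite{Labute}).

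According to \cite{LO}, Fujiwara obtained similar results using the logarithmic fundamental group. A proof by degeneration needs a specialization theorem for nodal curves and a van Kampen theorem such as that of \cite{Stix}; neither is used here. The preprint \cite{Yao} announces a computation for the punctured line by patching. We have not verified it and do not use it, and we make no claim to prove (H).
\end{rem}

\begin{notation}
Homomorphisms and actions of profinite groups are continuous, and base points are usually omitted. For a curve $V$ of type $(g,n)$ we put $\chi(V)=2-2g-n$, so that $r=1-\chi(U)$ in Theorem \ref{affine}. The \emph{monodromy group} of a finite \'etale cover is the image of the fundamental group in the permutation group of a fiber.
\end{notation}

\section{Recognizing free pro-$\cC$ groups}

\begin{lem}\label{criterion}
Let $\Pi$ be a pro-$\cC$ group and $r\geq0$ an integer. If $|\Hom(\Pi,G)|=|G|^r$ for all $G\in\cC$, then there is a surjection $F_r^{\cC}\to\Pi$, and every such surjection is an isomorphism.
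\end{lem}

\begin{proof}
Write $\Sur$ for the set of surjective homomorphisms. We have $|\Hom(\Pi,G)|=\sum_{H\leq G}|\Sur(\Pi,H)|$, and likewise for $F_r$. By induction on $|G|$ it follows that $|\Sur(\Pi,G)|=|\Sur(F_r,G)|$ for all $G\in\cC$. Hence every finite quotient of $\Pi$ has a generating $r$-tuple. These tuples form an inverse system of non-empty finite sets, and a point of the limit defines a surjection $F_r^{\cC}\to\Pi$.

Any such surjection induces an injection $\Hom(\Pi,G)\to\Hom(F_r^{\cC},G)$ for each $G\in\cC$. This injection is bijective, since both sets have $|G|^r$ elements. The kernel of the surjection thus dies in every finite quotient of $F_r^{\cC}$, and is trivial.
\end{proof}

\section{Ramification and covers of the line}\label{sec:ram}

\begin{pg}\label{ram}
Let $V$ be a curve, let $c\in V(k)$, and put $V^\circ=V\setminus\{c\}$. Since the groups in $\cC$ have order prime to $p$, the image in $\pi_1^{\cC}(V^\circ)$ of an inertia group at $c$ is procyclic. A \emph{ramification element} at $c$ is a topological generator $w$ of such an image.

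A finite $\pi_1^{\cC}(V^\circ)$-set $E$ corresponds to a finite \'etale cover of $V^\circ$, which extends by normalization to a finite cover $W\to V$. By Galois theory over the fraction field of the henselization of $V$ at $c$, the points of $W$ above $c$ correspond, functorially in $E$, to the cycles of $w$ on $E$. The ramification index of a point is the length of its cycle. In particular $W$ is \'etale over $V$ exactly when $w$ acts trivially. Hence $\pi_1^{\cC}(V)$ is the quotient of $\pi_1^{\cC}(V^\circ)$ by the closed normal subgroup generated by $w$.
\end{pg}

\begin{prop}\label{key}
Assume \textup{(H)}. Let $X$ be a curve and $f:X\to\A^1$ a finite morphism which is \'etale over $T$, with monodromy group $M\in\cC$. Let $U\subset X$ be an open subset containing $X^\circ=f^{-1}(T)$. Then
$$|\Hom(\pi_1(U),G)|=|G|^{1-\chi(U)}\qquad\text{for all }G\in\cC.$$
\end{prop}

\begin{proof}
Let $E$ be the fiber of $f$ over a base point in $T(k)$, and put $d=|E|$ and $s=|U\setminus X^\circ|$. As $f$ is tame, the Riemann--Hurwitz formula gives $\chi(X^\circ)=d\chi(T)=-d$. Thus $\chi(U)=s-d$.

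Call a right $G$-torsor on $U$ or on $X^\circ$ \emph{framed} if a point has been chosen above each $e\in E$. We count the isomorphism classes of framed torsors on $U$ in two ways. Torsors with a point above a single $e_0\in E$ are classified by $\Hom(\pi_1(U,e_0),G)$, and they have no non-trivial automorphisms because $U$ is connected. Choosing the other $d-1$ points, we find that the number of framed torsors is
\begin{equation}\label{first}
|G|^{d-1}\,|\Hom(\pi_1(U),G)|.
\end{equation}

On the other hand, a framed torsor on $X^\circ$, regarded as a cover of $T$, has fiber $E\times G$. It therefore amounts to an action of $\pi_1(T)$ on $E\times G$ which lifts the action on $E$ and commutes with right multiplication by $G$. In other words, it is a lift of $\pi_1(T)\to M$ to the wreath product $G^E\rtimes M$. This group lies in $\cC$. So by (H) a lift is given by the formulas
$$x(e,h)=(xe,\lambda_eh),\qquad y(e,h)=(ye,\nu_eh),$$
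in which the $2d$ \emph{labels} $\lambda_e,\nu_e\in G$ are arbitrary.

The torsor extends to $U$ if and only if it is unramified at the $s$ points of $U\setminus X^\circ$, and the extension is then unique, being the normalization. Consider one of these points, say above $0$. By Paragraph \ref{ram} it corresponds to a cycle $(e,xe,\dots,x^{m-1}e)$ of $x$ on $E$. Ramification indices multiply in towers, so the torsor is unramified at this point exactly when all cycles of $x$ on $E\times G$ above the given cycle have length $m$. This means that
\begin{equation}\label{cycle}
\lambda_{x^{m-1}e}\cdots\lambda_{xe}\lambda_e=1 .
\end{equation}
A point above $1$ gives the analogous equation in the $\nu_e$ along a cycle of $y$. No label occurs in two of these $s$ equations, and each equation determines one of its labels in terms of the others. Hence there are $|G|^{2d-s}$ framed torsors on $U$. Comparison with \eqref{first} gives $|\Hom(\pi_1(U),G)|=|G|^{1+d-s}$.
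\end{proof}

\section{Proof of Theorem \ref{affine}$(\mathrm{ii})$ and $(\mathrm{iii})$}

\begin{pg}\label{coh}
Let $V$ be a curve of genus $g$ and $\ell\neq p$ a prime. Let $A$ be a finite-dimensional $\F_\ell$-representation of $\pi_1(V)$, regarded also as an \'etale sheaf. We use the following facts.
\begin{enumerate}
\item[(a)] The natural maps $H^i(\pi_1(V),A)\to H^i(V,A)$ respect cup products. They are bijective for $i\leq1$ and injective for $i=2$, by the Hochschild--Serre spectral sequence \cite[III.2]{Milne}.
\item[(b)] If $V$ is affine, then $H^2(V,A)=0$ \cite[VI.7.2]{Milne}. If moreover $\pi_1(V)$ acts through a group of order prime to $p$, then
$$\dim H^0(V,A)-\dim H^1(V,A)=\chi(V)\dim A .$$
This is the tame Grothendieck--Ogg--Shafarevich formula. Grothendieck's algebraic proof is given in \cite{Raynaud} and \cite[V.2]{Milne}.
\item[(c)] If $V$ is proper, then $\Hom(\pi_1(V),\Z/m)\simeq(\Z/m)^{2g}$ for $m$ prime to $p$, by Kummer theory and the structure of the torsion of the Jacobian. The cup product on $H^1(V,\F_\ell)$ is non-degenerate, by Poincar\'e duality \cite[V.2]{Milne}.
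\end{enumerate}
\end{pg}

\begin{prop}\label{solvable}
If $U$ is an affine curve and $G$ is a finite solvable group of order prime to $p$, then $|\Hom(\pi_1(U),G)|=|G|^{1-\chi(U)}$.
\end{prop}

\begin{proof}
Write $\pi=\pi_1(U)$. We may assume $G\neq1$. Let $A$ be a minimal normal subgroup of $G$; it is an $\F_\ell$-vector space for some $\ell\neq p$. A homomorphism $\pi\to G/A$ makes $A$ a $\pi$-module. The obstruction to lifting it to $G$ lies in $H^2(\pi,A)$, which vanishes by \ref{coh}(a) and (b). Its lifts therefore form a torsor under the group of cocycles $Z^1(\pi,A)$. By \ref{coh}(a) and (b) again, the exact sequence
$$0\to H^0(\pi,A)\to A\to Z^1(\pi,A)\to H^1(\pi,A)\to0$$
shows that there are $|A|^{1-\chi(U)}$ lifts. Induction on $|G|$ finishes the proof.
\end{proof}

Lemma \ref{criterion}, applied to the class of solvable groups of order prime to $p$, now gives Theorem \ref{affine}(ii). Part (iii) follows on passing to pro-nilpotent quotients. \qed

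\section{Arbitrary affine curves: proof of Theorem \ref{affine}$(\mathrm{i})$}

\begin{pg}\label{moduli}
For a curve $U$ over $k$ of type $(g,n)$ with $n\geq1$, the isomorphism class of $\pi_1'(U)$ depends only on $(g,n)$. This is a standard consequence of two theorems.

The first is Grothendieck's specialization theorem \cite[XIII.2.9, 2.10]{SGA1}. Take a smooth proper family of curves over a noetherian scheme and remove $n$ disjoint sections. If a geometric point $\bar\eta$ of the base specializes to a geometric point $\bar s$ of characteristic exponent $p$, then the fundamental groups of the fibers at $\bar\eta$ and $\bar s$ have isomorphic maximal prime-to-$p$ quotients.

The second is that the stack $\cM_{g,n}$ of smooth proper $n$-pointed curves of genus $g$ is smooth over $\Z$ with irreducible generic fiber. Irreducibility is elementary for $g\leq1$. For $g\geq2$ it follows from the case of $\cM_g$, of which Fulton gave an algebraic proof \cite{Fulton}. Thus $\cM_{g,n}$ is irreducible, and every curve of type $(g,n)$ over $k$ is a specialization of the same generic curve.
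\end{pg}

\begin{lem}\label{example}
If $\Z/2\in\cC$, then for all $g\geq0$ and $n\geq1$ there exist $f:X\to\A^1$ and $U\subset X$ as in Proposition \ref{key}, with $U$ of type $(g,n)$.
\end{lem}

\begin{proof}
Here $p\neq2$ and $\cC$ contains all finite $2$-groups. Let $N\geq2g+n$ be a power of $2$, and let $\zeta_0,\dots,\zeta_{2g}$ be distinct $N$-th roots of unity. Take
$$X:\ v^2=(u-\zeta_0)\cdots(u-\zeta_{2g}),\qquad f(u,v)=u^N .$$
The curve $X$ has type $(g,1)$. Over $T$ the map $f$ is a composite of \'etale cyclic covers of degrees $2$ and $N$, so its monodromy group is a $2$-group. The fiber $f^{-1}(1)$ has at least $N$ points. Remove $n-1$ of them to obtain $U$.
\end{proof}

\begin{pg}\label{conclusion}
We can now prove Theorem \ref{affine}(i). By Lemma \ref{criterion} it suffices to check \eqref{count} for all $G\in\cC$. If $\Z/2\in\cC$, Paragraph \ref{moduli} lets us replace $U$ by the curve of Lemma \ref{example}, and Proposition \ref{key} applies. If $\Z/2\notin\cC$, then every $G\in\cC$ has odd order. Groups of odd order are solvable \cite{FT}, so Proposition \ref{solvable} applies. \qed
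\end{pg}

The next two remarks are not used in the rest of the paper.

\begin{rem}\label{three}
Lemma \ref{example} also holds if $\Z/3\in\cC$, so \cite{FT} can be avoided in that case. Let $N\geq g+n$ be a power of $3$, let $\zeta_0,\dots,\zeta_g$ be distinct $N$-th roots of unity, and choose $j\in\{1,2\}$ with $3\nmid j+g$. Let $X$ be the normalization of
$$v^3=(u-\zeta_0)^j(u-\zeta_1)\cdots(u-\zeta_g).$$
This cyclic triple cover of the $u$-line is totally ramified over the $\zeta_i$ and $\infty$, and unramified elsewhere. So $X$ has type $(g,1)$, and we conclude as before with $f=u^N$.
\end{rem}

\begin{rem}
Theorem 7.1 of \cite{LO} also asserts that if $x$ and $y$ merely generate $\pi_1^{\cC}(T)$, then $\pi_1^{\cC}(U)$ is generated by $r$ elements. The labels give this too. As in Paragraph \ref{conclusion}, we may assume that $U$ is as in Proposition \ref{key}. It suffices to show that a group $G\in\cC$ admitting a connected torsor on $U$ has $r$ generators.

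Consider the connected graph with vertex set $E$ and the $2d$ labelled edges $e\to xe$ and $e\to ye$. It stays connected when one edge is deleted from each of the $s$ edge-disjoint cycles in the proof of Proposition \ref{key}. Choose a spanning tree in what remains, and frame the torsor so that the $d-1$ labels on the tree are trivial. The labels generate $G$, because $x$ and $y$ generate a transitive group on $E\times G$. The deleted labels are redundant by \eqref{cycle}. This leaves $2d-s-(d-1)=r$ generators.
\end{rem}

\section{Deduction of Theorem \ref{proper} from Theorem \ref{affine}}

\begin{pg}\label{fill}
Let $C$ be proper of genus $g$ and choose $c\in C(k)$. Put $F=\pi_1^{\cC}(C\setminus\{c\})$, and let $w\in F$ be a ramification element at $c$. Suppose that (H) holds or that $\cC$ is the class of $\ell$-groups for a prime $\ell\neq p$. By Theorem \ref{affine}(i) or (iii), $F$ is free pro-$\cC$ of rank $2g$. By Paragraph \ref{ram}, $\pi_1^{\cC}(C)$ is its quotient by the closed normal subgroup generated by $w$.

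If $\Z/m\in\cC$, then $F$ has $m^{2g}$ homomorphisms to $\Z/m$, and by \ref{coh}(c) so does this quotient. Thus all of them kill $w$, and so $w$ lies in the closed commutator subgroup of $F$.
\end{pg}

\begin{prop}\label{relator}
If $\cC$ is the class of $\ell$-groups, then $F$ has a basis $a_1,b_1,\dots,a_g,b_g$ with $w=\prod_i[a_i,b_i]$.
\end{prop}

\begin{proof}
Let $F=\Gamma_1\supset\Gamma_2\supset\cdots$ be the closed lower central series, and put $L_m=\Gamma_m/\Gamma_{m+1}$. Then $L_1\simeq\Z_\ell^{2g}$, and the commutator induces surjections $\bigwedge^2L_1\to L_2$ and $L_1\otimes_{\Z_\ell}L_m\to L_{m+1}$. Choose $\omega\in\bigwedge^2L_1$ mapping to the class of $w$, and view it as an alternating form on the dual of $L_1$.

We claim that $\omega$ is non-degenerate modulo $\ell$. Let $\alpha$ be a non-zero element of $\Hom(F,\F_\ell)=H^1(C,\F_\ell)$. By \ref{coh}(c) there is a $\beta$ in this group with $\alpha\cup\beta\neq0$. Since $F$ is free, it has a representation over $\F_\ell$ of the form
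$$\rho=\begin{pmatrix}1&\alpha&\gamma\\0&1&\beta\\0&0&1\end{pmatrix}.$$
This representation kills $\Gamma_3$, and $\gamma([\sigma,\tau])=\alpha(\sigma)\beta(\tau)-\alpha(\tau)\beta(\sigma)$. Hence $\gamma(w)=\omega(\alpha,\beta)$. If this were zero, then $\rho(w)=1$ and $\rho$ would be a representation of $\pi_1(C)$. The identity $\gamma(\sigma\tau)=\gamma(\sigma)+\alpha(\sigma)\beta(\tau)+\gamma(\tau)$ would then exhibit $\alpha\cup\beta$ as a coboundary. This proves the claim.

A unimodular alternating form over $\Z_\ell$ has a symplectic basis. So there are elements $a_i,b_i\in F$ lifting a basis of $L_1$ such that the congruence
\begin{equation}\label{approx}
w\equiv\prod_i[a_i,b_i]\pmod{\Gamma_{m+1}}
\end{equation}
holds for $m=2$. Suppose it holds for some $m\geq2$, and replace $a_i,b_i$ by $a_iu_i,b_iv_i$ with $u_i,v_i\in\Gamma_m$. Modulo $\Gamma_{m+2}$, the right side is multiplied by the central element $\prod_i[a_i,v_i][u_i,b_i]$. Every element of $L_{m+1}$ has this form, because the $a_i$ and $b_i$ span $L_1$. A suitable replacement therefore gives \eqref{approx} for $m+1$.

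Every open subgroup of $F$ contains some $\Gamma_m$, so this process converges, and in the limit $w=\prod_i[a_i,b_i]$. The limits still span $L_1$, so they generate the pro-$\ell$ group $F$. By Lemma \ref{criterion} they form a basis.
\end{proof}

\begin{pg}
Proposition \ref{relator} gives $\pi_1^\ell(C)\simeq S_g^\ell$ for each prime $\ell\neq p$. The maximal pro-nilpotent quotient of a profinite group is the product of its maximal pro-$\ell$ quotients, so Theorem \ref{proper}(i) follows.

Paragraph \ref{fill} proves Theorem \ref{proper}(ii), apart from the assertion that $w\neq1$ when $g\geq1$. For this, choose a prime $\ell$ with $\Z/\ell\in\cC$, so that $\cC$ contains all finite $\ell$-groups. The image of $w$ in $\pi_1^\ell(C\setminus\{c\})$ is a ramification element, and in the proof of Proposition \ref{relator} we found a representation $\rho$ which does not kill it. \qed
\end{pg}

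\end{document}
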